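\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\OO}{{\mathcal{O}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Hasse--Weil bound for curves in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of points in a fibre of a morphism from a curve to an abelian variety, in terms of the degree and the genus. In positive characteristic, the main term is optimal for every polarized abelian variety. This determines the constant that replaces $\varepsilon$ in Vojta's inequality for greatest common divisors counted without multiplicity. The proof combines interpolation along a formal arc with a counting argument in the style of Stepanov.
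\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $n$ over an algebraically closed field, equipped with an ample line bundle $L$. Let $f\colon X\to A$ be a morphism from a smooth projective curve of genus $g$, and let $d:=\deg f^*L$ be its degree. We say that $f$ is \emph{generating} if its image lies in no translate of a proper abelian subvariety. How many points can $f$ send to the origin?

The fibre $f^{-1}(0)$ is a function field analogue of a greatest common divisor. As explained by Silverman~\cite{Sil05}, its size is governed by Vojta's conjecture for the blow-up of $A$ at the origin. In characteristic zero and for $n\geq 2$, this leads to inequalities of the shape
\begin{equation}\label{eq:vojta}
|f^{-1}(0)|\leq \varepsilon\, d+c(\varepsilon)\,(g-1),
\end{equation}
where $\varepsilon>0$ is arbitrary. In positive characteristic, such inequalities fail for small $\varepsilon$, even though points are counted without multiplicity. Indeed, if $X$ is defined over $\FF_q$ and embedded in its Jacobian, the map $1-\mathrm{Frob}_q$ has degree about $gq$ on $X$, and it sends all of $X(\FF_q)$ to the origin. This paper settles the question that remains.

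\begin{problem}\label{problem}
Given $(A,L)$ in positive characteristic, find the infimum of the real numbers $\varepsilon$ for which an inequality \eqref{eq:vojta} holds for all generating morphisms.
\end{problem}

\subsection{Greatest common divisors over function fields}

The model for \eqref{eq:vojta} is the following estimate on the torus $\mathbb{G}_m^2$.

\begin{theorem}[Corvaja--Zannier, \cite{CZ08}]
Let $X$ be a complex curve of genus $g$, and let $u,v$ be rational functions on $X$, multiplicatively independent modulo constants, with zeros and poles in a finite set $S$. The number of common zeros of $u-1$ and $v-1$ outside $S$ is at most
\[
3\sqrt[3]{2}\,\big(\deg(u)\deg(v)(2g-2+|S|)\big)^{1/3}.
\]
\end{theorem}

\noindent
For abelian varieties, the analogue of \eqref{eq:vojta} for entire curves is due to Yamanoi~\cite{Yam04}. Uniform estimates on the singularities of algebraic curves in abelian varieties are the subject of the recent preprint~\cite{Unif26}.

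\subsection{Bounds in positive characteristic}

Silverman~\cite{Sil04} observed that Frobenius produces large common divisors on products of elliptic curves. Corvaja and Zannier~\cite{CZ13} extended their theorem to characteristic $p$, with an extra term of size $\deg(u)\deg(v)/p$. Their bound is therefore useful only when the degrees are small compared with $p$.

For large degrees, the standard tool is B\'ezout's theorem. Using divisors that are singular at the origin, it gives
\begin{equation}\label{eq:seshadri}
|f^{-1}(0)|\leq \frac{d}{\epsilon(A,L)},
\end{equation}
where $\epsilon(A,L)\leq (L^n)^{1/n}$ is the Seshadri constant. Much more is known for some special morphisms from a curve to its Jacobian. For $1-\mathrm{Frob}_q$, there is of course Weil's theorem. For the multiplication by an integer, Boxall obtained the following alternative, which we state in a slightly weakened form.

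\begin{theorem}[Boxall, \cite{Box22}]
Let $X$ be a curve of genus $g\geq 2$, embedded in its Jacobian $J$ by means of a base point, and let $N\geq 2g-1$. Then either $[N-g+1]X$ lies in $-W_{g-1}$, where $W_{g-1}$ is the sum of $g-1$ copies of $X$, or
\[
|X\cap J[N]|\leq 3N^2+8N+4g.
\]
\end{theorem}

\noindent
The first possibility means that a certain Wronskian vanishes identically, and this does happen in characteristic $p$. The degeneracy of Wronskians is the main obstacle to a general result.

\subsection{Sharp bounds for arbitrary morphisms}

The answer to Problem~\ref{problem} involves an invariant other than the Seshadri constant.

\begin{definition}
We let $\delta=\delta(A,L)$ be the smallest degree $L\cdot C$ of an integral curve $C\subset A$ which lies in no translate of a proper abelian subvariety.
\end{definition}

\noindent
It is known (see Debarre~\cite{Deb94}) that
\begin{equation}\label{eq:debarre}
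\delta\geq n\,(L^n/n!)^{1/n}\geq n.
\end{equation}
In particular $\delta>\epsilon(A,L)$ as soon as $n\geq 2$, so the main term below is always smaller than \eqref{eq:seshadri}.

\begin{theorem}\label{thm:main}
In any characteristic, every generating morphism $f\colon X\to A$ of degree $d$ from a curve of genus $g$ satisfies
\[
|f^{-1}(0)|\leq \frac{d}{\delta}+80\sqrt{\delta^3\,d\,(g-1)}.
\]
\end{theorem}

\noindent
In positive characteristic, this main term is attained on every abelian variety, whether or not it is defined over a finite field.

\begin{theorem}\label{thm:sharp}
Suppose that the characteristic is positive. For every $(A,L)$, there are generating morphisms $f\colon X\to A$ with bounded genus and arbitrarily large degree $d$ such that
\[
|f^{-1}(0)|= \frac{d}{\delta}+O(\sqrt{d}).
\]
\end{theorem}

\noindent
Taken together, these two statements give the following.

\begin{corollary}\label{cor:answer}
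The infimum in Problem~\ref{problem} is equal to $1/\delta(A,L)$.
\end{corollary}

\noindent
If $\delta$ is replaced by its lower bound $n$, a different interpolation argument yields an error term with an absolute constant.

\begin{theorem}\label{thm:uniform}
In any characteristic, every generating morphism $f\colon X\to A$ of degree $d$ from a curve of genus $g$ satisfies
\[
|f^{-1}(0)|\leq \frac{d}{n}+\sqrt{8\,d\,(g-1)}.
\]
\end{theorem}

\noindent
We will see that $8$ cannot be replaced by a number smaller than $4$. We make no such claim for the factor $80\,\delta^{3/2}$ in Theorem~\ref{thm:main}. Here are three consequences of Theorem~\ref{thm:uniform}.

\begin{corollary}\label{cor:applications}
Let $C\subset A$ be an integral curve of degree $e$ and geometric genus $g$, which lies in no translate of a proper abelian subvariety.
\begin{enumerate}[label=(\roman*)]
\item For every point $x\in C$, we have $\mult_x(C)\leq e/n+\sqrt{8e(g-1)}+2g-2$.
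\item For every isogeny $\varphi\colon A\to A$ such that $\varphi^*L\cdot C\leq \lambda^2e$, with $\lambda>0$, we have
\[
|C\cap\ker\varphi|\leq \frac{e}{n}\,\lambda^2+\lambda\sqrt{8e(g-1)}.
\]
\item If $\psi$ is an endomorphism of $A$ such that $\psi^*L$ is numerically equivalent to $L^{\otimes q}$, with $q\geq 2$, the bound in \textup{(ii)} with $\lambda=\sqrt q+1$ holds for the number of fixed points of $\psi$ on $C$.
\end{enumerate}
\end{corollary}

\noindent
{\it Remark.} For a curve in its Jacobian, we have $e=n=g$ and the bound in (ii) is at most $\lambda^2+3g\lambda$. This is the quadratic shape asked for in \cite{Box22} when $\varphi=[N]$, and it holds here for all isogenies. Assertion (iii) says that an upper bound $q+O(g\sqrt q)$ holds for every endomorphism that acts on the polarization as $\mathrm{Frob}_q$ does, even if it does not preserve the curve.

\medskip

Here is the plan of the proof. In Section~2, we attach to $f$ a formal arc through the origin and a point $\xi$, both defined over the function field of $X$. In Section~3, we construct divisors of controlled degree which have high contact with the arc and avoid $\xi$. This replaces the non-vanishing of a Wronskian. In Section~4, we show that the value at $\xi$ of an equation of such a divisor vanishes to high order along $f^{-1}(0)$. We deduce our upper bounds, and we end with their optimality.

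The counting step belongs to the tradition of Stepanov and Bombieri~\cite{Bom74} and of St\"ohr and Voloch~\cite{SV86}. The use of jets of $f$ to detect its passages through the origin goes back to \cite{Yam04} and \cite{CZ08}.

\subsection*{Conventions}
We work over an algebraically closed field $k$ of characteristic $p\geq0$, and we fix $A$, $L$, $n\geq1$ and $\delta$ as above. The letter $\kappa$ always stands for an algebraically closed extension of $k$. Curves denoted by $X$ are smooth, projective and connected. We write $t_u$ for the translation by $u\in A$, and
\[
\phi_L\colon A\to \Pic^0(A),\qquad u\mapsto t_u^*L\otimes L^{-1},
\]
for the isogeny attached to $L$. Standard facts on abelian varieties can be found in~\cite{Mum70}.

\section{Curves, arcs and abelian varieties}

We first collect what we need about generating morphisms. We then formulate the interpolation problem that will occupy the next section.

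\subsection{Generating morphisms}

By the theorem of the cube, $f\mapsto\deg f^*L$ is a non-negative quadratic form on the group of morphisms from $X$ to $A$. It vanishes on constant morphisms, and its square root satisfies the triangle inequality. The degree does not change if $L$ is twisted by an element of $\Pic^0(A)$.

A morphism $f$ is generating if and only if the sum map
\begin{equation}\label{eq:sum}
X^n\to A,\qquad (x_1,\ldots,x_n)\mapsto f(x_1)+\cdots+f(x_n)
\end{equation}
is surjective. Indeed, the sums $f(X)+\cdots+f(X)$ grow in dimension until one of them is stable under translation by $f(X)-f(X)$. Since the sum map is proper, this criterion shows that a generating morphism remains so after specialization.

\begin{lemma}\label{lem:generic}
Let $f\colon X\to A$ be generating, let $\kappa$ be an algebraic closure of $k(X)$, and let $\xi\in A(\kappa)$ be the image of the generic point of $X$.
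\begin{enumerate}[label=(\roman*)]
\item The point $\xi$ lies in no proper algebraic subgroup of $A_\kappa$.
\item Every integral curve $C\subset A_\kappa$ through $0$ and $\xi$ satisfies $L\cdot C\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, a non-zero multiple of $\xi$ lies in a proper abelian subvariety of $A_\kappa$. By Chow's rigidity theorem, this subvariety comes from an abelian subvariety $B$ of $A$. The image of $X$ in $A/B$ is then finite, hence a point, and $f$ is not generating.

By (i), a curve $C$ as in (ii) lies in no translate of a proper abelian subvariety. Spread it out over a finitely generated $k$-algebra and take a general closed fibre. We obtain an integral curve in $A$ of the same degree, whose $n$-fold sum is still $A$. Hence $L\cdot C\geq\delta$.
\end{proof}

We will use the following fact on the equations of abelian varieties. It goes back to Mumford~\cite{MumQ}, and a stronger statement in arbitrary characteristic is proved in~\cite{Cau20}.

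\begin{theorem}[Mumford]\label{thm:quadrics}
The line bundle $L^{\otimes4}$ is very ample, and the image of $A$ under the corresponding embedding is an intersection of quadrics.
\end{theorem}

\subsection{The generic arc}

An \emph{arc} in a variety $V$ over $\kappa$ is a $\kappa$-morphism $\gamma\colon\Spec\kappa[[z]]\to V$. Its \emph{centre} is the image of the closed point, and it is \emph{smooth} if its tangent vector is non-zero.

\begin{definition}
Let $\gamma$ be an arc in $V$, let $\xi\in V(\kappa)$ and let $m\geq0$. A line bundle $M$ on $V$ \emph{separates $\xi$ from $\gamma$ at order $m$} if it has a global section $s$ such that
\[
\ord_z(\gamma^*s)\geq m\quad\text{and}\quad s(\xi)\neq0.
\]
\end{definition}

Let $f\colon X\to A$ be generating, let $\kappa$ be an algebraic closure of $k(X)$, and let $\eta\in X(\kappa)$ be the generic point. We put $\xi_f:=f(\eta)$, and we let $\gamma_f$ be the restriction of
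\[
X_\kappa\to A_\kappa,\qquad u\mapsto f(\eta)-f(u)
\]
to the completed local ring of $X_\kappa$ at $\eta$. This is an arc centred at the origin. It is smooth when the differential $df$ is not identically zero.

\section{Interpolation along an arc}

It is easy to find sections with high contact along an arc. The whole difficulty is to keep them away from a given point. We prove two independent results in this direction, one for each of our upper bounds. Throughout this section, the ground field is $\kappa$.

\subsection{Arcs close to a plane curve}

Our first result follows a principle familiar from the work of Ellia and Peskine~\cite{EP90}: when a short finite scheme fails to impose independent conditions, a curve of small degree is responsible. We begin in the affine plane, with coordinates $S$ and $W$. We write $\kappa[S,W]_{\leq a}$ for the space of polynomials of degree at most $a$.

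\begin{lemma}\label{lem:plane}
Let $y(z)\in\kappa[[z]]$, let $(s_0,w_0)\in\kappa^2$ with $s_0\neq0$, and let $\Delta\geq1$. Suppose that there is an irreducible polynomial $Q\in\kappa[S,W]$ of degree $D\geq\Delta$ such that
\[
Q(s_0,w_0)=0\quad\text{and}\quad \mu:=\ord_z Q(z,y(z))\geq\Delta D,
\]
where $\mu=\infty$ is allowed. Then, for all integers $m\geq0$ and $a\geq m/\Delta+D$, the evaluation map
\[
\kappa[S,W]_{\leq a}\to\kappa[[z]]/(z^m)\oplus\kappa,\qquad F\mapsto\big(F(z,y(z)),F(s_0,w_0)\big)
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose first that $m\leq\mu$. Since $s_0\neq0$, the evaluation map is surjective on the whole ring $\kappa[S,W]$. Its kernel defines a subscheme $Z$ of length $m+1$ of the integral projective curve $C$ with equation $Q=0$. Let $\mathcal{I}\subset\OO_C$ be the ideal of $Z$. The dualizing sheaf of $C$ is $\omega_C=\OO_C(D-3)$, so
\[
\chi(\mathcal{I}(a))-\chi(\omega_C)=aD-(m+1)-D(D-3)\geq 3D-1>0.
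\]
A non-zero map $\mathcal{I}(a)\to\omega_C$ would be injective with cokernel of finite length, which this inequality forbids. By Serre duality, $H^1(C,\mathcal{I}(a))=0$. Since every section of $\OO_C(a)$ extends to $\PP^2$, the lemma holds in this case.

If $m>\mu$, we use induction on $m$. The hypothesis $\mu\geq\Delta D$ gives
\[
a-D\geq\frac{m-\mu}{\Delta}+D,
\]
so $\kappa[S,W]_{\leq a-D}$ surjects onto $\kappa[[z]]/(z^{m-\mu})$. Multiplying by $Q$, we see that the image of the evaluation map contains $(z^\mu)/(z^m)\oplus0$. The map is also surjective modulo this subspace, by the case $m=\mu$.
\end{proof}

\subsection{Lifting from the plane}

We now consider all the plane projections of an arc at once. Either one of them provides the desired section, or they fit together and define a space curve of small degree.

\begin{proposition}\label{prop:projective}
Let $V\subset\PP^r$ be a variety which is an intersection of quadrics, let $\gamma$ be a smooth arc in $V$ with centre $O$, and let $\xi\neq O$ be a point of $V$. Let $\Delta\geq2$ be an integer such that no integral curve in $V$ of degree $<\Delta$ contains both $O$ and $\xi$. Then $\OO_V(a)$ separates $\xi$ from $\gamma$ at order $m$ whenever
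\[
a\geq\frac{m}{\Delta}+6\Delta^3.
\]
\end{proposition}

\begin{proof}
Choose an affine chart containing $O$ and $\xi$, with origin at $O$. It is enough to find a polynomial of degree at most $a$ on this chart which vanishes to order at least $m$ along $\gamma$ and does not vanish at $\xi$.

Let $U$ be the space of linear forms on the chart. Fix $x\in U$ such that $x(\xi)\neq0$ and $\gamma^*x$ has order $1$. After a change of parameter, $\gamma^*x=z$. For $y\in U$, we write $y(z):=\gamma^*y\in z\kappa[[z]]$.

Let $K:=3\Delta^3$. The space $\kappa[S,W]_{\leq 2K}$ has dimension greater than $2K^2$. For each $y\in U$, it therefore contains a non-zero polynomial $Q$ with $\ord_zQ(z,y(z))\geq2K^2$. One of the irreducible factors $Q_y$ of $Q$ satisfies
\begin{equation}\label{eq:Qy}
1\leq D_y:=\deg Q_y\leq 2K,\qquad \ord_zQ_y(z,y(z))\geq KD_y.
\end{equation}
For $y=x$, we take $Q_x:=W-S$, which also satisfies \eqref{eq:Qy}. There are three cases.

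\medskip

\noindent
{\it Case 1.} Suppose that $Q_y(x(\xi),y(\xi))\neq0$ for some $y$. The power of $Q_y(x,y)$ with exponent $\lceil m/(KD_y)\rceil$ has the required properties, since its degree is at most $m/K+2K\leq a$.

\medskip

\noindent
{\it Case 2.} Suppose that $Q_y(x(\xi),y(\xi))=0$ and $D_y\geq\Delta$ for some $y$. Lemma~\ref{lem:plane} applies with $(s_0,w_0)=(x(\xi),y(\xi))$. We take $F(x,y)$, where $F$ is a preimage of $(0,1)$.

\medskip

\noindent
{\it Case 3.} Suppose that $Q_y(x(\xi),y(\xi))=0$ and $D_y<\Delta$ for all $y\in U$. We will reach a contradiction.

Let $\Omega$ be an algebraic closure of $\kappa((z))$, with the valuation $\nu$ such that $\nu(z)=1$. We will use the following observation twice. Let $E\subset\Omega$ be a finite extension of $\kappa(z)$, and let $\rho\in E$ be non-zero. On $E$, we have $\nu=\ord_w/\ord_w(z)$ for a place $w$, hence
\begin{equation}\label{eq:liouville}
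\nu(\rho)\leq\text{the number of poles of $\rho$ in $E$, counted with multiplicity}.
\end{equation}

By \eqref{eq:Qy}, the polynomial $Q_y$ involves $W$. We factor it over $\Omega$ as
\[
Q_y(z,W)=c(z)\prod_j(W-\rho_j),
\]
with at most $D_y$ roots and $\nu(c)\leq D_y$. Then $\sum_j\nu(y(z)-\rho_j)\geq(K-1)D_y$, so one of the roots, which we call $\tilde y$, satisfies
\begin{equation}\label{eq:approx}
\nu(y(z)-\tilde y)\geq K-1.
\end{equation}
Note that $\tilde x=z$.

We claim that $y\mapsto\tilde y$ is linear. Let $y_3=y_1+\lambda y_2$ with $\lambda\in\kappa$, and let $E:=\kappa(z,\tilde y_1,\tilde y_2,\tilde y_3)$. Each $\tilde y_i$ has at most $\Delta-1$ poles in the field $\kappa(z,\tilde y_i)$, over which $E$ has degree at most $(\Delta-1)^2$. So $\rho:=\tilde y_1+\lambda\tilde y_2-\tilde y_3$ has at most $3(\Delta-1)^3<K-1$ poles in $E$. But $\nu(\rho)\geq K-1$ by \eqref{eq:approx}, and \eqref{eq:liouville} forces $\rho=0$.

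The linear map $y\mapsto\tilde y$ is an $\Omega$-point $\tilde P$ of our chart. Its coordinates are algebraic over $\kappa(z)$ and $x(\tilde P)=z$, so its Zariski closure over $\kappa$ is an integral curve $Y\subset\PP^r$. Since $\nu(\tilde y)>0$ for all $y$, we have $O\in Y$.

We now choose $y\in U$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\kappa(Y)=\kappa(z,\tilde y)$;
\item $y$ vanishes at none of the points of $Y$ at infinity;
\item $y(P)\neq y(\xi)$ for every affine point $P\neq\xi$ of $Y$ with $x(P)=x(\xi)$.
\end{enumerate}
Each condition excludes only finitely many proper subspaces of $U$. For (a), this is because there are finitely many fields between $\kappa(z)$ and $\kappa(Y)$: such a field is determined by its maximal separable subextension and its inseparable degree. By (a) and (b), the projection $(1:x:y)$ is defined on all of $Y$ and maps it birationally onto the plane curve $Q_y=0$. Hence
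\[
\deg Y=D_y<\Delta.
\]
The point $(x(\xi),y(\xi))$ lies on this plane curve, so it is the image of an affine point of $Y$. By (c), this point is $\xi$.

Finally, let $F$ be the affine equation of a quadric containing $V$. We have $\gamma^*F=0$, so \eqref{eq:approx} gives $\nu(F(\tilde P))\geq K-1$. On the other hand, $F(\tilde P)$ has at most $2\deg Y<K-1$ poles in $\kappa(Y)$. By \eqref{eq:liouville}, $F$ vanishes on $Y$. Thus $Y$ is a curve in $V$ of degree $<\Delta$ through $O$ and $\xi$, contrary to our assumption.
\end{proof}

\subsection{Translates of an ample divisor}

For the rest of this section, we assume that $p>0$, and we write $A$ for $A_\kappa$. We fix an arc $\gamma$ in $A$ centred at $0$, a point $\xi\in A(\kappa)$ lying in no proper algebraic subgroup, and a non-zero section $\theta$ of $L$.

The translates of $\theta$ depend on $n$ parameters, so one may hope to make one of them vanish to order $n$ along $\gamma$ without vanishing at $\xi$. We prove a scheme-theoretic form of this statement. Let $Z:=\Spec\kappa[z]/(z^n)$ and
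\[
\sigma\colon Z\times A\to A,\qquad (z,u)\mapsto\gamma(z)+u.
\]
Locally on $A$, we can trivialize $\sigma^*L$ and write
\[
\sigma^*\theta=c_0(u)+c_1(u)z+\cdots+c_{n-1}(u)z^{n-1}.
\]
The functions $c_0,\ldots,c_{n-1}$ generate a non-zero sheaf of ideals $I\subset\OO_A$, which does not depend on the trivialization.

\begin{lemma}\label{lem:ideal}
The section $t_\xi^*\theta$ does not belong to $H^0(A,I\cdot t_\xi^*L)$.
\end{lemma}

\begin{proof}
The kernel of $A(\kappa[z]/(z^n))\to A(\kappa)$ is an iterated extension of $\kappa$-vector spaces. There is therefore a power $N$ of $p$ such that $[N]\circ\gamma|_Z=0$. Consider the Mumford bundle
\[
\Lambda:=(p_1+p_2)^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}
\]
on $A\times A$. By the theorem of the cube, its pull-backs by $\mathrm{id}\times[N]$ and by $[N]\times\mathrm{id}$ are isomorphic. So its pull-back by $\gamma|_Z\times[N]$ is trivial. As $\gamma^*L$ is trivial as well, we get on $Z\times A$
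\[
(\mathrm{id}\times[N])^*\sigma^*L\simeq p_2^*M,\qquad\text{where } M:=[N]^*L.
\]
Under this isomorphism, the pull-back of $\sigma^*\theta$ becomes $\sum_{i<n}s_iz^i$ with $s_i\in H^0(A,M)$. The inverse image $I'$ of $I$ by $[N]$ is thus the base ideal of the $n$ sections $s_0,\ldots,s_{n-1}$.

Let $\pi\colon\tilde A\to A$ be the blow-up of $I'$. The sections $s_i$ define a morphism
\[
\Phi\colon\tilde A\to\PP^{n-1},\qquad\text{with}\quad\Phi^*\OO(1)=I'\OO_{\tilde A}\otimes\pi^*M.
\]
Suppose that the lemma is false. Pulling back $t_\xi^*\theta$ by $[N]\circ\pi$, we obtain a non-zero section $\tau$ of $\Phi^*\OO(1)\otimes\pi^*P$, where
\[
P:=[N]^*\phi_L(\xi)=\phi_L(N\xi).
\]
Take a point of $\tilde A$ at which $\tau$ does not vanish and $\pi$ is a local isomorphism. Since $\dim\tilde A=n$, there is an integral projective curve through this point which is contracted by $\Phi$. Let $C$ be its normalization, and let $j\colon C\to A$ be the non-constant morphism induced by $\pi$.

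The line bundle $j^*P$ has degree $0$, and $\tau$ provides it with a non-zero section, so it is trivial. In other words, $\xi$ lies in the kernel of
\[
j^*\circ\phi_L\circ[N]\colon A\to\Pic^0(C).
\]
This homomorphism is non-zero, because $\phi_L\circ[N]$ is an isogeny and $j^*$ is dual to the non-zero homomorphism from the Jacobian of $C$ to $A$ induced by $j$. This contradicts our assumption on $\xi$.
\end{proof}

\subsection{Multiplying translates}

Each new factor $L$ now gains $n$ orders of contact. Products of translates were used in this way by Pareschi and Popa~\cite{PP08} to show that $(a-1)n+1$ points in theta-general position impose independent conditions on a general translate of $a\Theta$; see also \cite{GL11} for non-reduced schemes. Lemma~\ref{lem:ideal} allows us to do without a general position hypothesis.

\begin{proposition}\label{prop:theta}
Let $a\geq1$. For all $P$ in a dense open subset of $\Pic^0(A)$, the line bundle $L^{\otimes a}\otimes P$ separates $\xi$ from $\gamma$ at order $(a-1)n$.
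\end{proposition}

\begin{proof}
Since $L$ is ample, the spaces $H^0(A,L^{\otimes a}\otimes P)$ are the fibres of a vector bundle $\mathcal{V}_a$ on $\Pic^0(A)$, namely the direct image of $L^{\otimes a}$ twisted by the Poincar\'e bundle. Restriction to $\gamma$ modulo $z^{(a-1)n}$ and evaluation at $\xi$ define two maps of vector bundles $\alpha_a$ and $\beta_a$ with source $\mathcal{V}_a$. We prove the following statement by induction on $a$.

\smallskip

\noindent
$(*_a)$ \emph{Over a dense open subset $U_a$ of $\Pic^0(A)$, there is a section $s$ of $\mathcal{V}_a$ such that $\alpha_a(s)=0$ and $\beta_a(s)$ vanishes nowhere.}

\smallskip

\noindent
For $a=1$, we only need $\beta_1\neq0$. This holds because a general translate of $\theta$ does not vanish at $\xi$.

Suppose that $(*_a)$ holds and that $(*_{a+1})$ fails. At the generic point of $\Pic^0(A)$, the map $\beta_{a+1}$ vanishes on the kernel of $\alpha_{a+1}$. So it factors through $\alpha_{a+1}$ over a dense open subset $U'$.

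By Lemma~\ref{lem:ideal}, there is a closed point $u_0\in A$ such that the germ of $t_\xi^*\theta$ at $u_0$, in a local trivialization, does not belong to the ideal $I_{u_0}$ of $R:=\OO_{A,u_0}$. Choose a closed point
\[
P_0\in U'\cap\big(U_a+\phi_L(u_0)\big).
\]
Let $u\in A(R)$ be the tautological point. Then $P_0-\phi_L(u)$ is an $R$-point of $U_a$. As line bundles on $\Spec R$ are trivial, we may view the product
\[
F:=s\big(P_0-\phi_L(u)\big)\cdot t_u^*\theta
\]
as an element of $H^0(A,L^{\otimes(a+1)}\otimes P_0)\otimes_\kappa R$.

Expand both factors along $\gamma$. The first one is divisible by $z^{(a-1)n}$, and the first $n$ coefficients of the second one lie in $I_{u_0}$. So the first $an$ coefficients of $F$ lie in $I_{u_0}$. Since $P_0\in U'$, the value $F(\xi)$ is a $\kappa$-linear combination of these coefficients, and it lies in $I_{u_0}$ too. But $F(\xi)$ is the product of a unit of $R$ and the germ of $t_\xi^*\theta$. This contradicts the choice of $u_0$.
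\end{proof}

\section{Counting the points of a fibre}

We come back to a generating morphism $f\colon X\to A$ over $k$, with its arc $\gamma_f$ and its point $\xi_f$. We let $T$ be the finite set $f^{-1}(0)$, which we also view as a reduced divisor on $X$. Since $f$ is not constant, we have $g\geq1$.

\subsection{The auxiliary section}

A section that separates $\xi_f$ from $\gamma_f$ has coefficients which vary with the point of $X$. Because the arc stays centred at the origin, the cost of this variation depends on the genus and not on the degree of $f$.

\begin{proposition}\label{prop:count}
Let $M$ be a line bundle on $A$ and let $m\geq1$. If $M_\kappa$ separates $\xi_f$ from $\gamma_f$ at order $m$, then
\[
m\,|T|\leq\deg f^*M+(g-1)\,m(m-1).
\]
\end{proposition}

\begin{proof}
Let $\Delta_X$ be the diagonal of $X\times X$, and define
\[
h\colon X\times X\to A,\qquad (t,u)\mapsto f(t)-f(u).
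\]
Consider the vector bundle $\mathcal{E}:=p_{1*}\big(h^*M|_{m\Delta_X}\big)$ of rank $m$ on $X$. As $h$ is constant on the diagonal, $\mathcal{E}$ has a filtration with graded pieces $\Omega_X^{\otimes i}$, for $0\leq i<m$. With $H:=H^0(A,M)$, pulling back by $h$ and by $f$ gives two maps
\[
\alpha\colon H\otimes\OO_X\to\mathcal{E}\qquad\text{and}\qquad\beta\colon H\otimes\OO_X\to f^*M.
\]
At the generic point, $\alpha$ is the restriction to $\gamma_f$ modulo $z^m$, and $\beta$ is the evaluation at $\xi_f$. Let $\mathcal{K}$ be the kernel of $\alpha$ and $\mathcal{Q}$ its image. Our assumption means that $\beta$ is not zero on $\mathcal{K}$.

Let $x\in T$, and let $s$ be a section of $\mathcal{K}$ near $x$. It defines a section $s_t(h(t,u))$ of $h^*M$ which vanishes on $m\Delta_X$. We restrict it to the curve $u=x$, which meets the diagonal transversally at $(x,x)$. Since $f(x)=0$, the restriction is $s_t(f(t))=\beta(s)$, which therefore vanishes to order at least $m$ at $x$. We obtain a non-zero map
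\[
\mathcal{K}\to f^*M(-mT).
\]

If $\mathcal{Q}$ has rank $r$, the bundle $\mathcal{K}\otimes\det\mathcal{Q}$ is a quotient of $\bigwedge^{r+1}H\otimes\OO_X$, so it is globally generated. Hence $f^*M(-mT)\otimes\det\mathcal{Q}$ has a non-zero section, and
\[
m\,|T|\leq\deg f^*M+\deg\mathcal{Q}.
\]
The filtration of $\mathcal{E}$ induces a filtration of $\mathcal{Q}$, whose graded pieces are subsheaves of the $\Omega_X^{\otimes i}$. Since $2g-2\geq0$, it follows that
\[
\deg\mathcal{Q}\leq\sum_{i=0}^{m-1}i(2g-2)=(g-1)\,m(m-1).\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}

It remains to combine Proposition~\ref{prop:count} with our two interpolation results, and to choose $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $df=0$, then $p>0$ and $f$ factors through the Frobenius morphism $X\to X^{(p)}$. Replacing $X$ by $X^{(p)}$ divides $d$ by $p$, and changes neither $g$ nor $|T|$. We may therefore assume that $df\neq0$, so that $\gamma_f$ is smooth.

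Embed $A$ by $L^{\otimes4}$. By Theorem~\ref{thm:quadrics} and Lemma~\ref{lem:generic}, Proposition~\ref{prop:projective} applies to $A_\kappa$, $\gamma_f$ and $\xi_f$, with $\Delta=4\delta$. For any $m\geq1$, we can take
\[
a:=\Big\lceil\frac{m}{4\delta}\Big\rceil+384\,\delta^3\leq\frac{m}{4\delta}+385\,\delta^3.
\]
Proposition~\ref{prop:count} with $M=L^{\otimes4a}$ gives
\[
|T|\leq\frac{d}{\delta}+\frac{1540\,\delta^3d}{m}+(g-1)(m-1).
\]
If $g=1$, we let $m$ tend to infinity. Otherwise, we take $m:=\lceil(1540\,\delta^3d/(g-1))^{1/2}\rceil$ and we use $2\sqrt{1540}<80$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $p=0$, we spread out $X$, $A$, $L$, $f$ and the points of $T$ over a finitely generated subring of $k$, and we reduce modulo a general maximal ideal. This preserves $n$, $g$ and $d$. The points of $T$ remain distinct, and $f$ remains generating by the criterion \eqref{eq:sum}. So we may assume that $p>0$.

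By Lemma~\ref{lem:generic}, Proposition~\ref{prop:theta} applies to $\gamma_f$ and $\xi_f$. We can choose $P$ defined over $k$, because the $k$-points are Zariski dense in $\Pic^0(A_\kappa)$. For $m\geq1$, we take $a:=1+\lceil m/n\rceil$ and $M:=L^{\otimes a}\otimes P$ in Proposition~\ref{prop:count}. This yields
\begin{equation}\label{eq:m}
|T|\leq\Big(1+\Big\lceil\frac{m}{n}\Big\rceil\Big)\frac{d}{m}+(g-1)(m-1).
\end{equation}
If $g=1$, we let $m$ tend to infinity. Otherwise, put $b:=\sqrt{d/(g-1)}$.

If $\sqrt2\,b\leq n$, we take $m:=\lceil\sqrt2\,b\rceil\leq n$, and \eqref{eq:m} gives
\[
|T|\leq\frac{2d}{\sqrt2\,b}+(g-1)\sqrt2\,b=\sqrt{8d(g-1)}.
\]
If $n<\sqrt2\,b$, the interval $[b,2b]$ contains a multiple $m$ of $n$, and \eqref{eq:m} gives
\[
|T|\leq\frac{d}{n}+\Big(\frac{b}{m}+\frac{m}{b}\Big)\sqrt{d(g-1)}\leq\frac{d}{n}+\frac52\sqrt{d(g-1)}.
\]
Since $5/2<\sqrt8$, the theorem holds in both cases.
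\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
Let $\iota\colon X\to A$ be the normalization of $C$.

For (i), we apply Theorem~\ref{thm:uniform} to $f:=\iota-x$. The multiplicity of $C$ at $x$ is the length of the scheme $f^{-1}(0)$. If this scheme has length $\ell$ at a point, the pull-back of every regular $1$-form on $A$ vanishes there to order at least $\ell-1$. One of these pull-backs is non-zero, so the total length is at most $|T|+2g-2$.

For (ii), we take $f:=\varphi\circ\iota$, which is generating and has degree at most $\lambda^2e$.

For (iii), note that $\psi$ multiplies the degree of every curve by $q$, so it cannot fix a curve pointwise. Thus $\varphi:=1-\psi$ is an isogeny. The triangle inequality gives $\varphi^*L\cdot C\leq(\sqrt q+1)^2e$, and (ii) applies.
\end{proof}

\subsection{Sharpness}

We assume that $p>0$. When $A$ is defined over a finite field, Theorem~\ref{thm:sharp} follows by applying $1-\mathrm{Frob}_q$ to a generating curve of minimal degree. In general, we replace the graph of Frobenius by a correspondence pulled back from $\PP^1$.

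\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\iota\colon Y\to A$ be the normalization of a curve of degree $\delta$ lying in no translate of a proper abelian subvariety, and let $g_Y$ be its genus. Fix a finite separable morphism $\pi\colon Y\to\PP^1$, of degree $e$. For a power $q$ of $p$, consider the curve
\[
\Gamma:=\{(y_1,y_2)\in Y\times Y\;|\;\pi(y_2)=\pi(y_1)^q\}.
\]
Let $X_1,\ldots,X_l$ be the normalizations of its irreducible components, and let $e_j\geq1$ be the degree of $y_1\colon X_j\to Y$. Then $\sum_je_j\leq e$, and $y_2\colon X_j\to Y$ has degree $qe_j$. We put
\[
f_j:=\iota\circ y_1-\iota\circ y_2\colon X_j\to A.
\]

Each $f_j$ is generating. Indeed, the morphisms from $X_j$ to a non-zero quotient of $A$ induced by $\iota\circ y_1$ and $\iota\circ y_2$ have positive degrees in the ratio $1:q$, so their difference is not constant. By the triangle inequality, the degree $d_j$ of $f_j$ satisfies
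\begin{equation}\label{eq:dj}
\delta e_j(\sqrt q-1)^2\leq d_j\leq\delta e_j(\sqrt q+1)^2.
\end{equation}

We next bound the genus. The field $k(X_j)$ is generated by $F_1:=y_1^*k(Y)$ and $F_2:=y_2^*k(Y)$. Let $t:=\pi\circ y_1\in F_1$, so that $t^q\in F_2$. The field $F_2(t)$ is purely inseparable over $F_2$, hence it has genus $g_Y$. Both $F_1$ and $F_2(t)$ have degree at most $e$ over $k(t)$, so their compositum $k(X_j)$ has degree at most $e$ over each of them. By Castelnuovo's inequality (\cite{Sti09}, Theorem~3.11.3), the genus of $X_j$ is at most
\[
2e\,g_Y+(e-1)^2,
\]
which does not depend on $q$.

Finally, $\Gamma$ contains the point $(y,y)$ whenever $\pi(y)\in\PP^1(\FF_q)$. Since $\pi$ is separable, there are at least $e(q-c)$ such points, with $c$ independent of $q$. Each of them is the image of a zero of some $f_j$. For $q>c$, there is therefore an index $j$ such that
\[
|f_j^{-1}(0)|\geq e_j(q-c).
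\]
By \eqref{eq:dj}, the degree $d_j$ tends to infinity with $q$, and $e_j(q-c)=d_j/\delta+O(\sqrt{d_j})$. Theorem~\ref{thm:main} provides the matching upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
By Theorem~\ref{thm:sharp}, no inequality \eqref{eq:vojta} holds with $\varepsilon<1/\delta$. Conversely, for every $\varepsilon'>0$, Theorem~\ref{thm:main} and the inequality of arithmetic and geometric means give
\[
|f^{-1}(0)|\leq\Big(\frac1\delta+\varepsilon'\Big)d+\frac{1600\,\delta^3}{\varepsilon'}\,(g-1).\qedhere
\]
\end{proof}

We conclude with the error terms. Let $X$ be a maximal curve of genus $g\geq2$ over $\FF_{q^2}$, embedded in its principally polarized Jacobian by means of a rational point. Here $\delta=n=g$ by \eqref{eq:debarre}. The Frobenius endomorphism acts as $[-q]$, so the restriction $f$ of $[q+1]$ to $X$ has degree $d=g(q+1)^2$ and satisfies
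\[
|f^{-1}(0)|=|X(\FF_{q^2})|=q^2+1+2gq=\frac{d}{n}+2(g-1)q.
\]
The curve remains maximal when $q$ is replaced by an odd power. The order $\sqrt d$ of the error term is thus optimal in both Theorem~\ref{thm:main} and Theorem~\ref{thm:uniform}. Moreover, the Hermitian curves are maximal and have arbitrarily large genus, and the ratio of $2(g-1)q$ to $\sqrt{d(g-1)}$ tends to $2$ when $g$ and $q$ go to infinity. So the constant $8$ in Theorem~\ref{thm:uniform} cannot be lowered below $4$.

\end{document}
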